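\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\mass}{{\mathbf M}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\Sp}{{\mathbb S}}

\begin{document}

\title[Convergence of Warped Products by Averaging]
{Convergence of Warped Products by Averaging over Shifted Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen and Sormani proved that warped products converge in the uniform,
Gromov-Hausdorff, and intrinsic flat senses when their warping functions are
bounded, converge in $L^2$, and converge in $C^0$ from below. We give a short
and direct proof. We shift an arbitrary curve along the base and average its
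length over the shifts, which bounds the difference of the distance functions
at all pairs of points at once. A straight line homotopy then gives intrinsic
flat convergence, with or without boundary.
\end{abstract}

\maketitle

\section{Introduction}

Estimates in geometric analysis often control a sequence of metric tensors only
in an integral norm. The Gromov-Hausdorff (GH) distance \cite{Gromov-metric}
and the intrinsic flat ($\mathcal F$) distance of Sormani and Wenger \cite{SW}
are built from distances between points. These depend on the tensor along
curves, which an integral norm does not see.

Allen and Sormani \cite{AS19} examined this gap for warped products,
$dr^2+f_j(r)^2\sigma$, with a compact connected fiber $(\Sigma^{n-1},\sigma)$.
Their examples show that a thin valley in $f_j$ leaves a shortcut in the limit,
while a thin ridge leaves no trace. Their main theorem confirms that valleys
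are the only obstruction:

\begin{thm}[{\cite[Theorem 1.1]{AS19}}]\label{main}
Let $f_j, f_\infty\in C^0([r_0,r_1])$ satisfy
\begin{equation}\label{hyp}
0<f_\infty-\tfrac1j\le f_j\le K<\infty
\qquad\textrm{and}\qquad f_j\to f_\infty \textrm{ in } L^2 .
\end{equation}
Then the distance functions $d_j$ of $M_j=[r_0,r_1]\times_{f_j}\Sigma$ converge
uniformly to the distance function $d_\infty$ of
$M_\infty=[r_0,r_1]\times_{f_\infty}\Sigma$, and $M_j\to M_\infty$ in the GH
and $\mathcal F$ senses. For periodic warping functions the same is true of
$N_j=\Sp^1\times_{f_j}\Sigma$ and $N_\infty=\Sp^1\times_{f_\infty}\Sigma$.
\end{thm}

As always, $\Sigma$ is taken to be oriented when $\mathcal F$ convergence is
discussed.

The difficulty is to bound $d_j$ from above, because a short curve for
$d_\infty$ may run along a ridge of $f_j$. In \cite{AS19} a minimizing curve is
cut into possibly infinitely many pieces on which $r$ is monotone or constant.
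The two kinds are estimated separately and reassembled to obtain pointwise
convergence of $d_j$. A compactness theorem of Huang, Lee, and Sormani
\cite[Appendix]{HLS} then supplies the three kinds of convergence.

Later work has gone toward greater generality. In \cite{AS20} Allen and Sormani
treat arbitrary metrics converging to a smooth one on a closed manifold. They
use volume estimates to prove that $d_j$ converges almost everywhere and again
finish with \cite{HLS}. The upper bound on the metrics is relaxed in
\cite{APS, Allen}, and manifolds with boundary are treated in \cite{AP}. Allen,
Sanchez, and Torres \cite{AST} prove compactness theorems for warped product
length spaces from distance bounds with a small additive error, and Allen,
Falcao, Pacheco, and Sanchez \cite{AFPS} prove such bounds for rough metrics.

In this paper we prove Theorem~\ref{main} with one application of Fubini's
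theorem [Lemma~\ref{above}]. Take any curve $(r(t),\theta(t))$ and shift it in
the $r$ direction by $s\in[0,h]$. Reconnecting its ends costs at most $2h$. As
$s$ varies, each point of the curve sweeps out an interval of levels, so the
average length of the shifted curves depends on $f_j$ only through integrals in
$r$. Nothing about the shape of the curve is used. Thus we need no minimizing
curves, no cutting into pieces, no almost everywhere convergence, and no
subsequences.

\begin{rmrk}\label{rate}
Let $m$ be the minimum of $f_\infty$, let $\omega$ be its modulus of
continuity, and let $D$ be the diameter of the limit. We prove that for
$0<h<r_1-r_0$,
\begin{equation}\label{estimate}
-\frac{D}{mj}\;\le\; d_j-d_\infty\;\le\;
2h+\frac Dm\left(\omega(h)+\frac{\|f_j-f_\infty\|_{L^1}}{h}\right).
\end{equation}
Since $K$ does not appear, uniform and GH convergence need only the lower bound
and $L^1$ convergence. For Lipschitz $f_\infty$ we obtain the rate
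$1/j+\|f_j-f_\infty\|_{L^1}^{1/2}$, whose exponent is sharp
[Example~\ref{flood}].
\end{rmrk}

Averaging over a family of curves is an old idea, familiar from the length-area
method and the segment inequality of Cheeger and Colding \cite{CC}. The closest
precedent is in \cite[Section 5]{AS19}, where parallel copies of a straight
segment in a flat torus are used to handle a constant $f_\infty$. Families of
geodesics play a similar role in \cite{AS20, APS}. Our observation is that in a
warped product one may shift every curve, and that the resulting estimate is
already uniform in the endpoints.

We also prove the step from uniform convergence to GH and $\mathcal F$
convergence [Proposition~\ref{key}]. This estimate is essentially that of
\cite[Appendix]{HLS}, with an added boundary term which we need for $M_j$.
Instead of the glued space constructed there, we use two standard tools: the
Kuratowski embedding, as in \cite{Gromov-filling}, and the homotopy formula, as
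in \cite[4.1.9]{Federer}. No result of \cite{AS19} or \cite{HLS} is assumed.
The last section shows that the same proof covers the two variable theorem of
\cite{AS19}, now with a nonconstant limit [Theorem~\ref{two}].

\section{Review}

Here we fix notation, recall the two distances between spaces, and bound both
of them by the uniform distance.

\subsection{Warped Product Spaces}

Let $\ell=r_1-r_0$. After a translation, the base $I$ is either $[0,\ell]$ or
$\Sp^1=\mathbb R/\ell\mathbb Z$. We treat both at once by writing
$X=I\times\Sigma$. For $j\in\mathbb N\cup\{\infty\}$ the tensor
$g_j=dr^2+f_j(r)^2\sigma$ gives a piecewise smooth curve
$C(t)=(r(t),\theta(t))$, $t\in[0,1]$, the length
\[
L_j(C)=\int_0^1\sqrt{r'^2+f_j(r)^2|\theta'|^2}\,dt ,
\]
where $|\theta'|$ is measured with $\sigma$. The distance $d_j(p,q)$ is the
infimum of $L_j$ over curves from $p$ to $q$. We set
\[
m=\min_I f_\infty>0,\qquad D=\diam(X,d_\infty),\qquad
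\delta_j=\int_I|f_j-f_\infty|\,dr,
\]
and we let $\omega(h)$ be the maximum of $|f_\infty(r)-f_\infty(\tilde r)|$ over
points $r,\tilde r\in I$ at distance at most $h$. By uniform continuity,
$\omega(h)\to0$ as $h\to0$.

\subsection{Gromov-Hausdorff and Intrinsic Flat Convergence}

We use only two basic facts about the integral currents of Ambrosio and
Kirchheim \cite[Sections 2--3]{AK} and their mass, $\mass$.
\begin{itemize}
\item[(a)] Integration over a compact oriented Riemannian manifold $W$,
possibly with boundary or corners, is an integral current $\cur W$. It has
$\mass(\cur W)=\vol(W)$ and $\partial\cur W=\cur{\partial W}$.
\item[(b)] A $\Lambda$-Lipschitz map $H$ between complete metric spaces pushes
each $k$ dimensional integral current $S$ forward to an integral current
$H_\#S$ with $\mass(H_\#S)\le\Lambda^k\mass(S)$. The push forward is linear,
respects composition, and commutes with $\partial$.
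\end{itemize}

Let $X^n$ be a compact oriented manifold, and let $d_0,d_1$ be biLipschitz to a
Riemannian distance on it. Both $(X,d_i)$ are then integral current spaces with
the same current, $T=\cur X$. Consider all distance preserving maps
$\varphi_i:(X,d_i)\to Z$ into a common complete metric space. The distance
$d_{GH}$ is the infimum of the Hausdorff distance between $\varphi_0(X)$ and
$\varphi_1(X)$. The distance $d_{\mathcal F}$ of \cite{SW} is the infimum of
$\mass(A)+\mass(B)$ over such maps and over integral currents $A,B$ in $Z$ with
\[
\varphi_{1\#}T-\varphi_{0\#}T=A+\partial B .
\]

\subsection{Key Estimate for GH and $\mathcal F$ Convergence}

\begin{prop}\label{key}
Let $(X^n,\hat g)$ be a compact connected Riemannian manifold, possibly with
boundary or corners, with distance $\hat d$. Let $d_0,d_1\le\hat d$ be metrics
biLipschitz to $\hat d$, and suppose $|d_0-d_1|\le\epsilon$ for some
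$\epsilon>0$. Then $d_{GH}((X,d_0),(X,d_1))\le\epsilon$ and, if $X$ is
oriented,
\[
d_{\mathcal F}\big((X,d_0,T),(X,d_1,T)\big)\le
2^{(n+1)/2}\,\epsilon\,\big(\vol_{\hat g}(X)+\vol_{\hat g}(\partial X)\big).
\]
\end{prop}

\begin{proof}
Let $Z=C^0(X)$ with the sup norm, and let $\varphi_i(p)=d_i(p,\cdot)$. By the
triangle inequality, $\varphi_i:(X,d_i)\to Z$ is distance preserving. By
hypothesis $\|\varphi_0(p)-\varphi_1(p)\|\le\epsilon$ for every $p$, which gives
the GH bound.

Give $W=[0,\epsilon]\times X$ the metric $dt^2+\hat g$ and define $H:W\to Z$ by
\[
H(t,p)=\left(1-\tfrac t\epsilon\right)\varphi_0(p)+\tfrac t\epsilon\,\varphi_1(p).
\]
This map is $1$-Lipschitz in $t$ because
$\|\varphi_0(p)-\varphi_1(p)\|\le\epsilon$, and it is $1$-Lipschitz in $p$
because $d_0,d_1\le\hat d$. So it is $\sqrt2$-Lipschitz on $W$. With
$S=\cur{\,[0,\epsilon]\times\partial X\,}$, fact (a) gives
\[
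\cur{\{\epsilon\}\times X}-\cur{\{0\}\times X}=S+\partial\cur W .
\]
Pushing forward by $H$, we get
$\varphi_{1\#}T-\varphi_{0\#}T=H_\#S+\partial H_\#\cur W$. By (a) and (b),
\[
\mass(H_\#S)\le2^{n/2}\epsilon\vol_{\hat g}(\partial X)
\quad\textrm{and}\quad
\mass(H_\#\cur W)\le2^{(n+1)/2}\epsilon\vol_{\hat g}(X). \qedhere
\]
\end{proof}

\section{An Example}

This example shows that the square root in Remark~\ref{rate} cannot be replaced
by a higher power. It is not needed for the proof of Theorem~\ref{main}.

\begin{ex}\label{flood}
On $[-1,1]$, with or without its endpoints identified, let
\[
f_\infty(r)=2+|r| \qquad\textrm{and}\qquad f_j(r)=2+\max\{|r|,j^{-1/2}\},
\]
and let $\Sigma$ be the unit circle. Then (\ref{hyp}) holds with $K=3$, and
$\delta_j=1/j$, but $\sup|d_j-d_\infty|\ge\pi\sqrt{\delta_j}$.
\end{ex}

\begin{proof}
The region between the graphs is a triangle with base $2j^{-1/2}$ and height
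$j^{-1/2}$, so $\delta_j=1/j$. The functions converge uniformly and lie between
$f_\infty$ and $3$, so (\ref{hyp}) holds. Each has its minimum at $r=0$, so a
half circle in that level is a shortest curve from $p=(0,0)$ to $q=(0,\pi)$.
Hence $d_j(p,q)-d_\infty(p,q)=\pi(f_j(0)-f_\infty(0))=\pi j^{-1/2}$.
\end{proof}

\section{Proof of the Main Theorem}

Lemma~\ref{below} and Lemma~\ref{above} are the two halves of
(\ref{estimate}). Together they give uniform convergence, and
Proposition~\ref{key} does the rest.

\subsection{Using the $C^0$ lower bound}

\begin{lem}\label{below}
If $f_j\ge f_\infty-\frac1j>0$, then $d_j\ge d_\infty-\frac{D}{mj}$.
\end{lem}

\begin{proof}
Let $\lambda=1-\frac1{mj}\in(0,1)$. Since $f_\infty\ge m$, we have
$f_j\ge\lambda f_\infty$. So $L_j\ge\lambda L_\infty$ for every curve, and
$d_j\ge\lambda d_\infty\ge d_\infty-\frac D{mj}$.
\end{proof}

\subsection{$L^1$ convergence and averages of lengths}

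\begin{lem}\label{above}
If $f_j$ and $f_\infty$ are positive and continuous and $0<h<\ell$, then
\[
d_j\le d_\infty+2h+\frac Dm\left(\omega(h)+\frac{\delta_j}h\right).
\]
\end{lem}

\begin{proof}
For $s\in[0,h]$ define the shift $\tau_s:I\to I$ by $\tau_s(r)=ar+s$. On the
circle we take $a=1$. On the interval we take $a=1-h/\ell$, so that the image
$[s,\ell-h+s]$ stays inside $[0,\ell]$. In both cases $\tau_s$ moves each point
by at most $h$. For fixed $r$, the point $\tau_s(r)$ runs once through an arc
of $I$ at unit speed as $s$ varies. Comparing both $f_j(\tau_s(r))$ and
$f_\infty(r)$ with $f_\infty(\tau_s(r))$, we obtain
\begin{equation}\label{avg}
\frac1h\int_0^h\big|f_j(\tau_s(r))-f_\infty(r)\big|\,ds
\;\le\;\eta:=\omega(h)+\frac{\delta_j}h
\qquad\textrm{for every } r\in I .
\end{equation}

Let $C(t)=(r(t),\theta(t))$ be any curve from $p$ to $q$, and let
$C_s(t)=(\tau_s(r(t)),\theta(t))$. Since $0<a\le1$, the triangle inequality in
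$\mathbb R^2$ bounds the $g_j$ speed of $C_s$:
\[
\sqrt{a^2r'^2+f_j(\tau_s(r))^2|\theta'|^2}\le
\sqrt{r'^2+f_\infty(r)^2|\theta'|^2}
+\big|f_j(\tau_s(r))-f_\infty(r)\big|\,|\theta'| .
\]
The ends of $C_s$ are joined to $p$ and $q$ by segments with constant $\theta$,
each of length at most $h$. So for every $s\in[0,h]$,
\[
d_j(p,q)\le2h+L_j(C_s)\le
2h+L_\infty(C)+\int_0^1\big|f_j(\tau_s(r))-f_\infty(r)\big|\,|\theta'|\,dt .
\]
Now average over $s$. By Fubini's theorem and (\ref{avg}),
\[
d_j(p,q)\le2h+L_\infty(C)+\eta\int_0^1|\theta'|\,dt
\le2h+\left(1+\frac\eta m\right)L_\infty(C).
\]
Take the infimum over $C$ and use $d_\infty(p,q)\le D$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
Let $\epsilon_j=\sup_{X\times X}|d_j-d_\infty|$. By the Cauchy-Schwarz
inequality, $\delta_j\le\sqrt\ell\,\|f_j-f_\infty\|_{L^2}\to0$. So
Lemmas~\ref{below} and~\ref{above} give
\[
\limsup_{j\to\infty}\epsilon_j\le2h+\frac Dm\,\omega(h)
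\qquad\textrm{for every } h\in(0,\ell).
\]
Letting $h\to0$ proves that $d_j\to d_\infty$ uniformly.

Let $\hat g=dr^2+K^2\sigma$. By (\ref{hyp}), each $f_j$ is at most $K$ and has a
positive minimum, and so does $f_\infty$. Hence $d_j$ and $d_\infty$ are at most
$\hat d$ and are biLipschitz to it. Since $\hat g$ does not depend on $j$,
Proposition~\ref{key} with $\epsilon=\epsilon_j+1/j$ gives GH and $\mathcal F$
convergence. This proves the theorem for $M_j$ when $I=[0,\ell]$, and for $N_j$
when $I=\Sp^1$.
\end{proof}

\section{Warping Functions with Two Variables on Tori}

The following theorem was proven in \cite[Theorem 5.1]{AS19} for constant
$f_\infty$ by a separate argument with three cases. Here only the family of
shifts has to change.

\begin{thm}\label{two}
Let $f_j,f_\infty$ be continuous functions on
$\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ which satisfy (\ref{hyp}). Give
$\mathbb T^2\times\Sp^1$ the metrics $g_j=dx^2+dy^2+f_j(x,y)^2dz^2$ for
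$j\in\mathbb N\cup\{\infty\}$. Then these manifolds converge to the one with
metric $g_\infty$ in the uniform, GH, and $\mathcal F$ senses.
\end{thm}

\begin{proof}
Write $r=(x,y)$ and $\theta=z$, and define $m$, $D$, $\delta_j$, and $\omega$
with $\mathbb T^2$ in place of $I$. Lemma~\ref{below} is unchanged. In
Lemma~\ref{above}, take $0<h<2\pi$ and $\tau_s(r)=r+s$ with $s\in[0,h]^2$.
These shifts move points by at most $\sqrt2h$. For fixed $r$ they cover a square
of area $h^2$ once, so the average in (\ref{avg}), now taken over $[0,h]^2$, is
at most $\omega(\sqrt2h)+\delta_j/h^2$. The rest of that proof gives
\[
d_j\le d_\infty+2\sqrt2h+\frac Dm\left(\omega(\sqrt2h)+\frac{\delta_j}{h^2}\right).
\]
Letting $j\to\infty$ and then $h\to0$ gives uniform convergence.
Proposition~\ref{key} with $\hat g=dx^2+dy^2+K^2dz^2$ completes the proof.
\end{proof}

\end{document}
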